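\documentclass[11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title{Singular Riemannian foliations and aspherical manifolds}
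\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12; 57R30; 57S15}
\keywords{Singular Riemannian foliation, aspherical manifold, Conner--Raymond theorem, leaf space}

\begin{abstract}
By a classical theorem of Conner and Raymond, the orbits of a compact connected Lie group acting on a closed aspherical manifold all have the same dimension. We prove that the same is true of the leaves, and of the leaf closures, of every singular Riemannian foliation of a closed aspherical manifold. This was previously known for metrics without conjugate points. We deduce that the leaves are aspherical and that the leaf space is a global quotient of a contractible manifold. As an application, a closed locally symmetric manifold of a simple Lie group of higher rank has no non-trivial singular Riemannian foliation, for any metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

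A singular Riemannian foliation of a Riemannian manifold $M$ is a smooth partition of $M$ into locally equidistant leaves, whose dimension is allowed to vary. The orbits of a connected group of isometries are the model example. Whether the dimension really can vary depends on the topology of $M$. The rotation of a $2$-sphere about an axis has two orbits that are points. The circle action on a Klein bottle has two exceptionally short orbits, but every orbit is a circle. The Klein bottle is aspherical, meaning that its universal cover is contractible, and it illustrates a basic theorem on transformation groups.

\begin{thm}[Conner--Raymond \cite{CR70}]\label{thm:CR}
If a compact connected Lie group acts effectively on a closed aspherical manifold, then it is a torus and all its isotropy groups are finite.
\end{thm}

The proof rests on Smith theory. A general singular Riemannian foliation does not come from a group action, even infinitesimally, and the known analogues of Theorem \ref{thm:CR} for foliations put a hypothesis on the metric. T\"oben \cite{T07} ruled out singular leaves for foliations with sections of closed manifolds of non-positive curvature. Lytchak \cite{L09} proved that, on a closed manifold without conjugate points, every singular Riemannian foliation is regular and developable, and has regular closure.

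Developability is also the key to describing leaf spaces. Lin and Miyamoto \cite{LM23} showed that, under completeness assumptions, a Killing foliation is developable near each leaf closure, and deduced that its leaf space is a quasifold. Their description is necessarily local, as the irrational linear flows on $S^3$ show. For a global description one wants the lift to the universal cover to be given by a submersion. On contractible manifolds this problem was studied by Florit, Goertsches, Lytchak and T\"oben \cite{FGLT15}, who found a closed leaf, and obtained a submersion under further assumptions.

In this article we show that asphericity alone is enough, whatever the metric. We write $\Fb$ for the partition by the leaf closures of $\F$, and we call a foliation regular if all its leaves have the same dimension.

\begin{thm}\label{thm:intro-main}
Let $\F$ be a singular Riemannian foliation of a closed aspherical manifold $M$. Then $\F$ and $\Fb$ are regular. Moreover, their lifts to the universal cover are given by locally trivial fibrations with contractible bases and contractible fibers.
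\end{thm}

Thus the leaves and their closures are aspherical, and their fundamental groups inject into $\pi_1(M)$. For the leaf spaces we get:

\begin{cor}\label{cor:intro-leaf-space}
In the setting of Theorem \ref{thm:intro-main}, $M/\F$ is the quotient of a contractible Riemannian manifold by a countable group of isometries, and $M/\Fb$ is the quotient of a contractible manifold by a proper action of a discrete group.
\end{cor}

The theorem converts questions about foliations into questions about $\pi_1(M)$. For example:

\begin{cor}\label{cor:intro-rank}
Let $M$ be a closed aspherical manifold whose fundamental group is a lattice in a connected center-free simple Lie group of real rank at least $2$. For any metric on $M$, the only singular Riemannian foliations are the foliation by points and the foliation with one leaf.
\end{cor}

The absence of singular leaves is the case $h=0$ of an inequality that does not require asphericity.

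\begin{thm}\label{thm:intro-drop}
Let $M$ be a closed manifold such that $\pi_1(M)$ has finite rational homological dimension. Suppose the rational homology of the universal cover is finite-dimensional and vanishes above degree $h$. Then, for any singular Riemannian foliation of $M$, the dimensions of two leaves differ by at most $h$, and so do the dimensions of two leaf closures.
\end{thm}

These four results are contained in Theorem \ref{thm:main}, Corollary \ref{cor:leaf-space}, Theorem \ref{thm:rank} and Theorem \ref{thm:drop}, in that order. To prove them, we compare the dimension of a leaf closure with the homological dimension of the image $\Lambda$ of its fundamental group in $\pi_1(M)$. A count of this kind was used by Farb and Weinberger \cite{FW08} for the orbits of the isometry group of the universal cover. For a foliation, the obstacle is that the lifted leaves are neither compact nor homogeneous, and at the outset their homology could be an arbitrarily large $\Lambda$-module.

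The new ingredient is Proposition \ref{prop:finite}: every non-zero homology group of a lifted leaf closure contains a non-zero \emph{finite-dimensional} $\Lambda$-submodule. We prove this using broken geodesics. The use of such path spaces for orbits goes back to Bott and Samelson \cite{BS58}; see \cite{N08} for foliations. Our observation is that suitable sublevel sets of the energy form a fiber bundle as the endpoint moves along the leaf. This takes the place of Smith theory.

The sections are arranged as follows. Section \ref{sec:review} recalls the facts we need on singular Riemannian foliations, and Section \ref{sec:hd} those on homological dimension. Section \ref{sec:homology} proves Proposition \ref{prop:finite}, and Section \ref{sec:drop} proves Theorem \ref{thm:intro-drop}. In Section \ref{sec:aspherical} we prove the main theorem, give examples, and compare it with earlier results. Section \ref{sec:rank} treats lattices of higher rank.

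\section{Review of singular Riemannian foliations}\label{sec:review}

Ambient manifolds are smooth and connected. A closed manifold is compact and without boundary, whereas a closed leaf is a leaf that is a closed subset. Our references are \cite[Chapters 4--6]{Mo88} and \cite[Section 4]{LT10}.

\begin{defn}
A \define{singular Riemannian foliation} $\F$ of a Riemannian manifold $M$ is a partition into connected injectively immersed submanifolds, the leaves, such that:
\begin{itemize}
\item every vector tangent to a leaf extends to a smooth vector field tangent to all the leaves;
\item a geodesic perpendicular to one leaf is perpendicular to every leaf it meets.
\end{itemize}
We write $L_x$ for the leaf through $x$. We let $\dim\F$ be the largest dimension of a leaf, and set $\codim\F:=\dim M-\dim\F$. The foliation is \define{regular} if all leaves have the same dimension. It is then a Riemannian foliation in the usual sense, and the metric is bundle-like.
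\end{defn}

The following was proved by Molino for regular foliations, and by Alexandrino and Radeschi in general.

\begin{thm}[\cite{Mo88,AR17}]\label{thm:closure}
If $M$ is complete, the closures of the leaves of $\F$ are closed embedded submanifolds, and they form a singular Riemannian foliation $\Fb$.
\end{thm}

The leaves of $\Fb$ are equidistant. Hence metric tubes around them are saturated, and $M/\Fb$ is a metric space. Also, every leaf of $\F$ is dense in the leaf of $\Fb$ that contains it.

\subsection{Local structure}

The function $x\mapsto\dim L_x$ is lower semicontinuous, and equals $\dim\F$ on an open dense set. The components of its level sets are embedded submanifolds, the \define{strata}. On each stratum, $\F$ restricts to a regular Riemannian foliation. The closure of a leaf lies in the stratum of that leaf.

The normal space to $L_x$ at $x$ splits orthogonally as $V_0\oplus V_1$, where $T_xL_x\oplus V_0$ is the tangent space of the stratum. The Euclidean space $V_1$ carries a singular Riemannian foliation $\F_x$, the \define{infinitesimal foliation}. It is invariant under scaling, and its leaves lie in spheres about the origin. If $\ell$ is a leaf of $\F_x$ close to the origin and $v_0\in V_0$ is short, then $\exp_x(v_0+\ell)$ lies in a single leaf of $\F$, of dimension $\dim L_x+\dim\ell$. Every leaf that passes close enough to $x$ arises in this way. In particular,
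\begin{equation}\label{eq:local}
\dim\F=\dim L_x+\dim\F_x\qquad\text{and}\qquad \dim V_0\leq\codim\F .
\end{equation}

\begin{lem}\label{lem:local}
Let $\F$ be a singular Riemannian foliation of a closed manifold $M$.
\begin{enumerate}[label=(\alph*)]
\item Each leaf $L$ of $\Fb$ has a saturated tubular neighbourhood $U$ such that, for every leaf $L'\subseteq U$ of $\Fb$, the nearest point projection $L'\to L$ is a locally trivial fibration.
\item For every $x\in M$ we have $\dim\F-\dim L_x\leq\dim\Fb-\dim\ol{L_x}$.
\item The covering dimension of $M/\Fb$ is at most $\codim\Fb$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose finitely many vector fields tangent to $\Fb$ that span $TL$ along the compact leaf $L$. On a thin enough metric tube $U$, their images under the derivative of the nearest point projection still span the tangent spaces of $L$. So $L'\to L$ is a submersion. It is proper, and Ehresmann's theorem applies.

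(b) Take a leaf $\ell$ of $\F_x$ of maximal dimension and close to the origin, and let $y\in\exp_x(\ell)$. The space $V_1$ is perpendicular to the stratum of $x$, hence to $\ol{L_x}$. Therefore $\exp_x(\ell)$ lies in the fiber over $x$ of the fibration $\ol{L_y}\to\ol{L_x}$ from (a). This gives $\dim\ol{L_y}\geq\dim\ol{L_x}+\dim\F_x$, and we conclude by \eqref{eq:local}.

(c) The image in $M/\Fb$ of a stratum of $\Fb$ is the leaf space of a Riemannian foliation with compact leaves, so it is an orbifold. Its dimension is at most $\codim\Fb$, by \eqref{eq:local} applied to $\Fb$. Hence the compact metric space $M/\Fb$ is a countable union of compact sets of dimension at most $\codim\Fb$. Now apply the countable sum theorem \cite[Theorem 1.5.3]{E78}.
\end{proof}

\subsection{Regular foliations with closed leaves}

A regular foliation is \define{simple} if its leaves are the fibers of a submersion onto a manifold. The next statement is Molino's structure theory in the case where the structure algebra is zero; see \cite{Mo88}, or the summary in \cite[Section 4.1]{LM23}. In that case the holonomy covers of the leaves are the fibers of the basic fibration of the transverse frame bundle, and the holonomy groups are the isotropy groups of the orthogonal group acting on the basic manifold.

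\begin{prop}\label{prop:closed}
Let $\F$ be a regular Riemannian foliation of a complete manifold $X$, with all leaves closed. Then the holonomy groups are finite, and the holonomy covers of the leaves are all diffeomorphic. The leaves with trivial holonomy fill an open dense set. If every leaf has trivial holonomy, then $\F$ is simple, and $X\to X/\F$ is a locally trivial Riemannian submersion onto a complete manifold.
\end{prop}

We need two facts about contractible manifolds. The argument for the first is that of Borel and Serre \cite{BS50}.

\begin{lem}\label{lem:BS}
Let $X\to B$ be a locally trivial fibration of manifolds with connected fiber $Y$. If $X$ is contractible, then so are $B$ and $Y$.
\end{lem}

\begin{proof}
The base is simply connected. Fix a field, and let $a$ and $b$ be the top degrees in which $B$ and $Y$ have homology over it. The term $H_a(B)\otimes H_b(Y)$ survives in the Serre spectral sequence, so $a=b=0$. As the field was arbitrary, $B$ is acyclic, hence contractible. The homotopy sequence shows that $Y$ is contractible.
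\end{proof}

\begin{thm}[\cite{FGLT15}]\label{thm:FGLT}
Every regular Riemannian foliation of a complete contractible manifold has a closed leaf.
\end{thm}

\section{Homological dimension}\label{sec:hd}

Fix a field $\kk$. From now on, homology has coefficients in $\kk$ unless others are shown, and tensor products are over $\kk$, with the diagonal action. We refer to \cite{Br82} for the homology of groups.

\begin{defn}
The \define{homological dimension} $\hd\Lambda$ of a group $\Lambda$ is the supremum of the $j$ such that $H_j(\Lambda;A)\neq0$ for some $\kk\Lambda$-module $A$. A $\kk\Lambda$-module is \define{locally finite} if it is a union of finite-dimensional submodules.
\end{defn}

Subquotients and tensor products of locally finite modules are locally finite. By Shapiro's lemma, passing to a subgroup does not increase $\hd$.

Suppose $c=\hd\Lambda$ is finite. The long exact sequence shows that $H_c(\Lambda;-)$ carries injections to injections. It follows that every subgroup $\Lambda'$ of finite index also has homological dimension $c$. Indeed, $A$ embeds in the module coinduced from its restriction to $\Lambda'$, which is also the induced module, so $H_c(\Lambda;A)$ embeds in $H_c(\Lambda';A)$.

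\begin{lem}\label{lem:corner}
Let $\Lambda$ act freely and properly on a connected manifold $Y$. Suppose $c=\hd\Lambda$ is finite, and let $d$ be the largest degree with $H_d(Y)\neq0$.
\begin{enumerate}[label=(\alph*)]
\item For every $\kk\Lambda$-module $A$ and every $j>c+d$, we have $H_j(Y/\Lambda;A)=0$.
\item If $H_d(Y)$ contains a non-zero finite-dimensional submodule, then $c+d\leq\dim Y$.
\end{enumerate}
\end{lem}

\begin{proof}
In the Cartan--Leray spectral sequence
\[
E^2_{a,b}=H_a\big(\Lambda;H_b(Y)\otimes A\big)\Longrightarrow H_{a+b}(Y/\Lambda;A),
\]
the terms with $a>c$ or $b>d$ vanish. This gives (a), and also an isomorphism
\[
H_{c+d}(Y/\Lambda;A)\cong H_c\big(\Lambda;H_d(Y)\otimes A\big).
\]
For (b), let $D\subseteq H_d(Y)$ be a non-zero finite-dimensional submodule. Choose $A_0$ with $H_c(\Lambda;A_0)\neq0$, and put $A:=D^*\otimes A_0$. The identity of $D$ is a non-zero invariant element of $D\otimes D^*$, so we have embeddings
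\[
A_0\hookrightarrow D\otimes D^*\otimes A_0\hookrightarrow H_d(Y)\otimes A .
\]
Since $H_c(\Lambda;-)$ preserves injections, $H_{c+d}(Y/\Lambda;A)\neq0$. Hence $c+d\leq\dim Y$.
\end{proof}

\section{The homology of a lifted leaf}\label{sec:homology}

We now show that leaves satisfy the hypothesis of Lemma \ref{lem:corner}(b). Only one property of a leaf is used, so we give it a name.

\begin{defn}
A connected closed embedded submanifold $Y$ of a Riemannian manifold is \define{self-perpendicular} if every geodesic segment with both ends on $Y$ that is perpendicular to $Y$ at one end is also perpendicular to $Y$ at the other. Here ``closed'' means closed as a subset.
\end{defn}

\begin{prop}\label{prop:finite}
Let $X$ be a complete simply connected Riemannian manifold with positive injectivity radius, such that $H_*(X)$ is finite-dimensional. Let $Y\subseteq X$ be self-perpendicular, and let $\Lambda$ be a group of isometries of $X$ preserving $Y$. Then every non-zero homology group $H_b(Y)$ contains a non-zero finite-dimensional $\Lambda$-submodule.
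\end{prop}

We first fix notation. Let $\mathcal{P}$ be the space of continuous paths $\gamma:[0,1]\to X$ with $\gamma(0)\in Y$. Evaluation at $0$ is a $\Lambda$-equivariant homotopy equivalence $\mathcal{P}\to Y$. Evaluation at $1$ is a $\Lambda$-equivariant fibration $e:\mathcal{P}\to X$, with fibers $\mathcal{P}_y$. Since $X$ is simply connected, fiber transport identifies all the spaces $H_*(\mathcal{P}_y)$ with one graded vector space $\Phi$. The maps $\lambda:\mathcal{P}_y\to\mathcal{P}_{\lambda y}$ make $\Phi$ a $\Lambda$-module.

Next we approximate by broken geodesics, as in \cite[Sections 16--17]{Mi63}. Let $\epsilon>0$ be smaller than the injectivity radius. For $m\geq1$, set
\[
\Omega_m:=\{(x_0,\dots,x_m)\in Y\times X^{m-1}\times Y \mid d(x_{i-1},x_i)<\epsilon\text{ for all }i\}.
\]
We view a point of $\Omega_m$ as the broken geodesic that is at $x_i$ at time $i/m$. This defines a $\Lambda$-equivariant map $\Omega_m\to\mathcal{P}$, and $e$ pulls back to the submersion $\Omega_m\to Y$ given by $x_m$. The energy
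\[
E:\Omega_m\to\R,\qquad E(x_0,\dots,x_m):=m\sum_{i=1}^m d(x_{i-1},x_i)^2,
\]
is smooth and $\Lambda$-invariant. We call a pair $(a,m)$ \define{admissible} if $0<a<m\epsilon^2$ and $a$ is a regular value of $E$ on $\Omega_m$. We then write $\Omega_m^a:=\{E\leq a\}$, which is a manifold with boundary.

\begin{lem}\label{lem:bundle}
If $(a,m)$ is admissible, then $e:\Omega_m^a\to Y$ is a locally trivial fibration, whose fibers are compact manifolds with boundary.
\end{lem}

\begin{proof}
On $\Omega_m^a$ we have $d(x_{i-1},x_i)\leq\sqrt{a/m}<\epsilon$. So $\Omega_m^a$ is closed in $Y\times X^{m-1}\times Y$, and all the $x_i$ lie within a fixed distance of $x_m$. As $X$ is complete and $Y$ is closed, $e:\Omega_m^a\to Y$ is proper.

Let $\gamma\in\Omega_m$ be a critical point of the restriction of $E$ to a fiber of $e$. By the first variation formula, $\gamma$ is an unbroken geodesic, and $\gamma'(0)$ is perpendicular to $Y$. Since $Y$ is self-perpendicular, $\gamma'(1)$ is perpendicular to $Y$ as well. By the first variation formula again, the derivative of $E$ with respect to $x_m\in Y$ vanishes. Thus $\gamma$ is a critical point of $E$ on the whole of $\Omega_m$.

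It follows that $a$ is a regular value of $E$ on every fiber of $e$. Equivalently, $e$ restricts to a submersion on the boundary $\{E=a\}$. Ehresmann's theorem for manifolds with boundary completes the proof.
\end{proof}

\begin{lem}\label{lem:Phi}
The $\Lambda$-module $\Phi$ is locally finite.
\end{lem}

\begin{proof}
For admissible $(a,m)$ and $y\in Y$, let $\Omega_m^a(y)$ be the fiber of $\Omega_m^a$ over $y$. Let $\Phi_m^a(y)$ be the image of
\begin{equation}\label{eq:image}
H_*\big(\Omega_m^a(y)\big)\to H_*(\mathcal{P}_y)=\Phi .
\end{equation}
By Lemma \ref{lem:bundle}, it is finite-dimensional. By the same lemma, $\Omega_m^a\to\mathcal{P}|_Y$ is a map of fibrations over $Y$. So the maps \eqref{eq:image} form a morphism from a local system on $Y$ to the constant system $\Phi$. Since $Y$ is connected, the image $\Phi_m^a(y)$ does not depend on $y$. For $\lambda\in\Lambda$ we therefore have
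\[
\lambda\,\Phi_m^a(y)=\Phi_m^a(\lambda y)=\Phi_m^a(y).
\]

It remains to show that these submodules exhaust $\Phi$. Fix $y\in Y$. A class in $H_*(\mathcal{P}_y)$ is carried by a compact set $C\subseteq\mathcal{P}_y$. By equicontinuity, there is $m_0$ such that every $\gamma\in C$ maps each interval $[\frac{i-1}{m_0},\frac{i}{m_0}]$ to a set of diameter less than $\epsilon$. The inclusion of $C$ is then homotopic, within $\mathcal{P}_y$, to the map that replaces $\gamma$ by the broken geodesic through the points $\gamma(i/m_0)$. The energies of these broken geodesics are bounded by some $a_0$.

By Sard's theorem, there is $a>a_0$ that is a regular value of $E$ on $\Omega_m$ for every $m$. Choose a multiple $m$ of $m_0$ with $m\epsilon^2>a$. Subdividing a broken geodesic changes neither the path nor its energy. Hence the inclusion of $C$ factors, up to homotopy, through $\Omega_m^a(y)$, and our class lies in $\Phi_m^a(y)$.
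\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By naturality, the Serre spectral sequence of $e:\mathcal{P}\to X$ is a spectral sequence of $\Lambda$-modules
\[
E^2=H_*(X)\otimes\Phi\Longrightarrow H_*(Y).
\]
The module $H_*(X)$ is finite-dimensional, so $E^2$ is locally finite by Lemma \ref{lem:Phi}. If $H_b(Y)\neq0$, the first non-zero step of its filtration is a submodule isomorphic to a subquotient of $E^2$. This submodule is non-zero and locally finite, so it contains a non-zero finite-dimensional submodule.
\end{proof}

\section{The dimensions of the leaves}\label{sec:drop}

Here is Theorem \ref{thm:intro-drop}, over an arbitrary field and with an additional conclusion.

\begin{thm}\label{thm:drop}
Let $M$ be a closed Riemannian manifold, with fundamental group $\pi$ and universal cover $\ti M$. Suppose that, over the field $\kk$, the dimension $\hd\pi$ is finite, and $H_*(\ti M)$ is finite-dimensional and vanishes above degree $h$. Let $\F$ be a singular Riemannian foliation of $M$. Then, for every $x\in M$,
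\[
\dim\F-\dim L_x\ \leq\ \dim\Fb-\dim\ol{L_x}\ \leq\ h .
\]
Moreover, the components of the preimage of $\ol{L_x}$ in $\ti M$ have no homology above degree $h$.
\end{thm}

One special case is worth recording before the proof.

\begin{cor}\label{cor:acyclic}
If $\ti M$ is acyclic over some field $\kk$, then $\F$ and $\Fb$ are regular, and the leaves of the lift of $\Fb$ to $\ti M$ are acyclic over $\kk$.
\end{cor}

\begin{proof}
The cellular chain complex of $\ti M$ is a free resolution of $\kk$, so $\hd\pi\leq\dim M$. Apply Theorem \ref{thm:drop} with $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}]
The first inequality is Lemma \ref{lem:local}(b), so we work with $\Fb$ only. Put $n:=\dim M$, $p:=\dim\Fb$ and $q:=n-p$. For a leaf $L$ of $\Fb$, choose a component $\ti L$ of its preimage in $\ti M$, and let $\Lambda_L\leq\pi$ be the stabilizer of $\ti L$. Up to conjugacy, $\Lambda_L$ is the image of $\pi_1(L)$ in $\pi$. Let $d_L$ be the largest degree in which $\ti L$ has homology.

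\smallskip
\emph{Step 1. The number $c:=\hd\Lambda_L$ does not depend on $L$.}
It is finite because $\hd\pi$ is. Let $L'$ lie in the tube around $L$ given by Lemma \ref{lem:local}(a). The projection $L'\to L$ is a fibration with compact fibers, so the image of $\pi_1(L')$ has finite index in $\pi_1(L)$. As a map into $M$, the projection is homotopic to the inclusion of $L'$. Hence $\Lambda_{L'}$ is conjugate to a subgroup of finite index in $\Lambda_L$, and the two groups have the same homological dimension. So this dimension is a locally constant function on the connected manifold $M$.

\smallskip
\emph{Step 2. For every leaf $L$ of $\Fb$, we have $c+d_L\leq\dim L$.}
The cover $\ti M$ is complete and has positive injectivity radius. The submanifold $\ti L$ is a closed leaf of the lift of $\Fb$, so it is self-perpendicular. By Proposition \ref{prop:finite}, $H_{d_L}(\ti L)$ contains a non-zero finite-dimensional $\Lambda_L$-submodule. Now apply Lemma \ref{lem:corner}(b).

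\smallskip
\emph{Step 3. We have $p\leq c+h$.}
By Lemma \ref{lem:local}(c), the cover of $M/\Fb$ by the images of the tubes has a finite open refinement of multiplicity at most $q+1$. Pulling back, we get an open cover $U_1,\dots,U_s$ of $M$, of multiplicity at most $q+1$, such that each $U_i$ lies in a tube around a leaf of $\Fb$.

Cover $\ti M$ by the components of the preimages of the $U_i$, each labelled by its index $i$, and let $\mathcal{N}$ be the nerve of this cover. It is a simplicial complex of dimension at most $q$, on which $\pi$ acts. The vertices of a simplex have distinct labels, so the stabilizer $\pi_\sigma$ of a simplex $\sigma$ fixes it pointwise. The stabilizer of a vertex preserves a component of the preimage of a tube, and thus lies in a conjugate of some $\Lambda_L$. Therefore $\hd\pi_\sigma\leq c$ for every $\sigma$.

A partition of unity subordinate to the $U_i$ gives a $\pi$-equivariant map $f:\ti M\to\mathcal{N}$. Consider
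\[
Z:=(\mathcal{N}\times\ti M)/\pi .
\]
The map $z\mapsto(f(z),z)$ descends to a section of the projection $Z\to M$. So $H_*(M;A)$ embeds in $H_*(Z;A)$, for every $\kk\pi$-module $A$.

Filtering $\mathcal{N}$ by its skeleta gives a spectral sequence
\[
E^1_{a,b}=\bigoplus_{\sigma}H_b(\ti M/\pi_\sigma;A)\Longrightarrow H_{a+b}(Z;A),
\]
where $\sigma$ runs over representatives of the $\pi$-orbits of $a$-simplices. These terms vanish for $a>q$. By Lemma \ref{lem:corner}(a), they also vanish for $b>c+h$. Hence $H_j(M;A)=0$ for $j>q+c+h$. Now take $A$ to be $\kk$ twisted by the orientation character of $M$. Then $H_n(M;A)\neq0$, so $n\leq q+c+h$. This says that $p\leq c+h$.

\smallskip
Combining Steps 2 and 3, every leaf $L$ of $\Fb$ satisfies
\[
c+d_L\ \leq\ \dim L\ \leq\ p\ \leq\ c+h .
\]
Hence $p-\dim L\leq h$ and $d_L\leq h$.
\end{proof}

\section{The leaf space of a foliation of an aspherical manifold}\label{sec:aspherical}

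We can now give the full form of the main result.

\begin{thm}\label{thm:main}
Let $\F$ be a singular Riemannian foliation of a closed aspherical manifold $M$, with fundamental group $\pi$ and universal cover $\ti M$.
\begin{enumerate}[label=(\alph*)]
\item The foliations $\F$ and $\Fb$ are regular.
\item Their lifts to $\ti M$ are given by locally trivial Riemannian submersions $\ti M\to N$ and $\ti M\to\ol N$, whose bases and fibers are contractible.
\item Let $\Gamma$ be the image of $\pi$ in $\Iso(N)$, let $G$ be its closure, and let $G^\circ$ be the identity component of $G$. Then $\ol N=N/G^\circ$, and every isotropy group of $G^\circ$ on $N$ is a maximal compact subgroup. The discrete group $\Delta:=G/G^\circ$ acts properly on $\ol N$, with quotient $M/\Fb$.
\item The preimage $\Lambda$ of $G^\circ$ in $\pi$ is a normal subgroup, and is the fundamental group of a closed aspherical manifold of dimension $\dim\Fb$.
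\end{enumerate}
\end{thm}

We first draw the consequence for leaf spaces, which we equip with the quotient diffeology as in \cite{LM23}. When the structure algebra is abelian, it gives one global model in place of the quasifold charts constructed there.

\begin{cor}\label{cor:leaf-space}
In the setting of Theorem \ref{thm:main}, the leaf space $M/\F$ is diffeomorphic to $N/\Gamma$, and the holonomy groupoid of $\F$ is Morita equivalent to $\Gamma\ltimes N$.

Suppose moreover that the structure algebra of $\F$ is abelian of dimension $k$, as it is for some $k$ if $\F$ is Killing. Then there are a finitely generated dense subgroup $\Gamma_0\leq\R^k$ and an action of $\Delta$ on $(\R^k/\Gamma_0)\times\ol N$, covering its action on $\ol N$, such that
\[
M/\F\cong\big((\R^k/\Gamma_0)\times\ol N\big)/\Delta .
\]
\end{cor}

\begin{proof}
By \cite[Proposition 5.3 and Corollary 5.10]{LM23}, the first two assertions hold for any Riemannian foliation whose lift to a connected Galois cover is simple, with $N$ the leaf space of the lift and $\Gamma$ the image of the deck group.

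The holonomy pseudogroup is generated by $\Gamma$, and its closure by $G$. Molino's sheaf consists of the vector fields whose flows lie in this closure \cite[Section 4.2]{LM23}, so the structure algebra is isomorphic to the Lie algebra of $G$. If it is abelian, then $G^\circ$ has a unique maximal compact subgroup. By Theorem \ref{thm:main}(c), this subgroup fixes every point of $N$, so it is trivial. Thus $G^\circ\cong\R^k$ acts freely and properly, and the principal bundle $N\to\ol N$ is trivial. The group $\Gamma_0:=\Gamma\cap G^\circ$ is dense in $G^\circ$, and is finitely generated because it is a quotient of $\Lambda$. Finally, $\Gamma/\Gamma_0=\Delta$ and $N/\Gamma=(N/\Gamma_0)/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Corollary \ref{cor:acyclic}. That corollary also shows that the lifted leaves of $\Fb$ are acyclic over every field.

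\smallskip
\emph{Part (b) for $\Fb$.}
The lifted leaves are closed, so Proposition \ref{prop:closed} applies to the lift of $\Fb$. The holonomy cover of any lifted leaf is diffeomorphic to a lifted leaf without holonomy, and is therefore acyclic over every field. The finite holonomy group acts freely on this cover. For a prime $r$, the group $\Z/r$ cannot act freely on a manifold that is acyclic over $\mathbb{F}_r$, since its homological dimension over $\mathbb{F}_r$ is infinite. So all holonomy groups are trivial. We obtain the submersion $\ti M\to\ol N$, and its base and fibers are contractible by Lemma \ref{lem:BS}.

\smallskip
\emph{Part (b) for $\F$.}
Let $X$ be a fiber of $\ti M\to\ol N$. It is a complete contractible manifold, and is the universal cover of a leaf $V$ of $\Fb$. The foliation $\F$ restricts to a regular Riemannian foliation of $V$, which we lift to a foliation $\F_X$ of $X$. Every leaf of $\F|_V$ is dense. Hence:
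\begin{equation}\label{eq:minimal}
\text{a closed, saturated, $\pi_1(V)$-invariant subset of $X$ is either empty or all of $X$.}
\end{equation}

A leaf of $\F_X$ is closed exactly when its closure has dimension at most $\dim\F$. By Theorem \ref{thm:closure} and lower semicontinuity, the union of the closed leaves is a closed set. It is non-empty by Theorem \ref{thm:FGLT}. So \eqref{eq:minimal} shows that all leaves of $\F_X$ are closed. By Proposition \ref{prop:closed}, the union of the leaves of $\F_X$ with non-trivial holonomy is a closed proper subset. By \eqref{eq:minimal}, it is empty. Proposition \ref{prop:closed} and Lemma \ref{lem:BS} now show that the leaves of $\F_X$ are contractible.

Since $X$ was arbitrary, every leaf of the lift of $\F$ to $\ti M$ is closed and contractible. In particular it has trivial holonomy in $\ti M$. Applying Proposition \ref{prop:closed} and Lemma \ref{lem:BS} once more, we obtain the submersion $\rho:\ti M\to N$, with $N$ complete and contractible.

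\smallskip
\emph{Part (c).}
The deck group preserves the metric and the lifted foliation, so it acts on $N$ by isometries. The closed subgroup $G$ of $\Iso(N)$ is a Lie group acting properly. Let $z\in N$, and let $L$ be the leaf of $\F$ covered by $\rho^{-1}(z)$. The preimage of $L$ in $\ti M$ is $\rho^{-1}(\Gamma z)$, so the preimage of $\ol L$ is $\rho^{-1}(Gz)$. The components of the closed submanifold $Gz$ are orbits of $G^\circ$. Thus the lifted leaves of $\Fb$ are the sets $\rho^{-1}(G^\circ z)$. This gives $\ol N=N/G^\circ$ and $M/\Fb=N/G=\ol N/\Delta$. The action of $\Delta$ is proper because that of $G$ is.

Both $\rho^{-1}(G^\circ z)$ and the fibers of $\rho$ are contractible, so the orbit $G^\circ z$ is contractible. Let $K$ be a maximal compact subgroup of $G^\circ$ containing the isotropy group $G^\circ_z$. The orbit fibers over the contractible space $G^\circ/K$, with fiber $K/G^\circ_z$. This fiber is a closed contractible manifold, hence a point.

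\smallskip
\emph{Part (d).}
The subgroup $\Lambda$ is the kernel of $\pi\to\Delta$. The stabilizers of $\Delta$ on $\ol N$ are finite, so $\Lambda$ has finite index in the stabilizer of each fiber of $\ti M\to\ol N$. It therefore acts freely, properly and cocompactly on that fiber, which is contractible of dimension $\dim\Fb$.
\end{proof}

The following examples illustrate the objects in Theorem \ref{thm:main} and the role of the hypotheses.

\begin{ex}\label{ex:dense}
For the foliation of $T^2$ by lines of irrational slope, $N=\R$, the group $G$ consists of all translations, and $\ol N$ is a point. Corollary \ref{cor:leaf-space} exhibits the leaf space as an irrational torus.

For a non-abelian example, let $\pi$ be a torsion-free irreducible cocompact lattice in $\mathrm{PSL}_2(\R)\times\mathrm{PSL}_2(\R)$. The first factors of $\mathbb{H}^2\times\mathbb{H}^2$ descend to a Riemannian foliation with dense leaves. Here $N=\mathbb{H}^2$ and $G=\mathrm{PSL}_2(\R)$.
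\end{ex}

\begin{ex}
The foliation of $\R^n$ by concentric spheres, $n\geq2$, shows that compactness is needed in Theorem \ref{thm:main}(a). Next, let $B$ be closed and aspherical, and let $\mathrm{SO}(h)$ rotate the second factor of $B\times S^h$, where $h\geq2$. The orbits have dimensions $0$ and $h-1$. So the bound in Theorem \ref{thm:drop} cannot be lowered by more than one.
\end{ex}

\subsection{Comparison to earlier theorems}

Theorem \ref{thm:main} contains the smooth case of Theorem \ref{thm:CR}. For an invariant metric, the orbits form a singular Riemannian foliation, so they are aspherical and of constant dimension. An aspherical homogeneous space of a compact connected group is a torus, on which the commutator subgroup acts trivially. An effective torus action with orbits of constant dimension has finite isotropy groups.

Farb and Weinberger \cite{FW08} proved that, if $M$ is closed and aspherical and $\Iso(\ti M)$ is not discrete, then $M$ is an orbibundle with locally homogeneous aspherical fibers. The orbits of the identity component of $\Iso(\ti M)$ descend to a singular Riemannian foliation of $M$. Applied to it, Theorem \ref{thm:main} recovers the fact that these orbits are contractible and of constant dimension. Thus homogeneity plays no role in this part of their theory.

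Lytchak's theorem \cite{L09} has the same conclusions of regularity and developability as ours, under the assumption that the metric has no conjugate points. This is a strong restriction: on a torus it forces the metric to be flat \cite{BI94}. On the other hand, his theorem also covers non-compact manifolds whose leaf space is bounded, and ours does not.

Finally, it is asked in \cite{FGLT15} whether every Riemannian foliation of a complete contractible manifold is simple. Theorem \ref{thm:main}(b) gives this for foliations lifted from closed manifolds. Our method uses compactness throughout, and we do not address the general question.

\section{Lattices of higher rank}\label{sec:rank}

Let $S$ be a connected center-free simple Lie group of real rank at least $2$, and let $\pi\leq S$ be a lattice. We use three theorems, for which we refer to \cite[Chapters 5, 7 and 8]{Z84}.
\begin{itemize}
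\item (Margulis) Every non-trivial normal subgroup of $\pi$ has finite index.
\item (Margulis) A homomorphism from $\pi$ to a connected, center-free, non-compact simple Lie group, with dense image, extends continuously to $S$.
\item (Kazhdan) The group $\pi$ has property (T). Consequently, an amenable locally compact group in which $\pi$ has dense image is compact.
\end{itemize}

\begin{thm}\label{thm:rank}
Let $M$ be a closed aspherical Riemannian manifold with fundamental group $\pi$ as above. If $\F$ is a singular Riemannian foliation of $M$ with $\dim\F>0$, then $\F$ has a single leaf.
\end{thm}

\begin{proof}
We use the notation of Theorem \ref{thm:main}. By part (d), $\Lambda$ is a non-trivial normal subgroup of $\pi$. So it has finite index, and is itself a lattice in $S$. Then $\Delta$ is finite, so the contractible manifold $\ol N$ is closed, and is a point. By part (c), $N=G^\circ/K$, where $K$ is a maximal compact subgroup. The image of $\Lambda$ is dense in $G^\circ$.

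Suppose that $G^\circ$ has a center-free non-compact simple quotient $S'$. Then $\Lambda\to S'$ has dense image, so it extends to $S$. As $S$ and $S'$ are simple and center-free, the extension is an isomorphism. But then the image of $\Lambda$ is discrete, which is a contradiction.

Hence the quotient of $G^\circ$ by its radical is compact, and $G^\circ$ is amenable. By property (T), it is compact. So $G^\circ=K$, and $N$ is a point.
\end{proof}

The second foliation in Example \ref{ex:dense} shows that $S$ cannot be replaced by a product of simple groups, even if the lattice is irreducible.

\end{document}
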